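# Minimax Rates for High-Dimensional Semiparametric Selection Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the minimax rate for the main-equation coefficients of a semiparametric sample selection model in which both equations have more regressors than observations. Suppose the main equation has $k_2$ non-zero coefficients among $p$, and the probit or logit selection equation has $k_1$ among $d$. If the selection index has a bounded density and the selection correction is Hölder of order $\nu\ge1$, the rate in $l_2$-norm is

$$\sqrt{\frac{k_2\log p}{n}}+\left(\frac{k_1\log d}{n}\right)^{\min\{\nu,2\}/2}.$$

The lower bound holds for $k_2\le p^{1-\varepsilon}$, with $k_1\le d^{1-\varepsilon}$ if $\nu\le2$ and $k_1\le d^{1/2-\varepsilon}$ if $\nu>2$. All results extend to $l_q$-balls, $q\in[0,1]$, in both equations. For a Lipschitz correction, a within-cell Lasso attains the rate without any density condition. This removes the factor $|\beta^*|_1\sqrt{k_2}$ from the bound of Zhu (2014). For smoother corrections, the rate is attained by an estimator that recalibrates the first stage, and the density condition cannot be dropped. Neither estimator requires the regressors' conditional means given the index to be smooth.

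## 1 Introduction

In a sample selection model, an outcome is recorded only for units that pass a selection rule. Since Heckman (1979), the usual remedy has been to estimate the selection index first and then control for a function of it. When the selection equation has many regressors, the index can only be estimated slowly. This paper asks how much of that error must be passed on to the coefficients of the main equation.

The model is that of Zhu (2014):

$$y_1=\mathbb I\{w^T\theta^*+\epsilon_1>0\},\qquad y_2=y_1\left(x^T\beta^*+g(w^T\theta^*)+\eta\right).\tag{1}$$

Here $x\in\mathbb R^p$, $w\in\mathbb R^d$, $\mathbb E[\eta\mid w,x,y_1=1]=0$, and the selection correction $g$ is unknown. The vectors $\beta^*$ and $\theta^*$ are sparse. Low-dimensional versions of (1) are treated by Cosslett (1991), Ahn and Powell (1993) and Newey (2009).

The closest earlier work is Zhu (2014), which combines the projection of Robinson (1988) with the Lasso. Zhu (2017) develops that approach further. When $g$ and the conditional means of the regressors given the index are Lipschitz, Corollary 4.4 of Zhu (2014) gives

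$$|\hat\beta-\beta^*|_2\lesssim\sqrt{\frac{k_2\log p}{n}}+|\beta^*|_1\sqrt{\frac{k_1k_2\log d}{n}}.\tag{2}$$

The lower bound in that paper concerns the sum of the errors in $\beta^*$ and $g$. It leaves a gap of $|\beta^*|_1\sqrt{k_2}\asymp k_2^{3/2}$ under exact sparsity, and a polynomial gap in $n$ under approximate sparsity. It also leaves open whether the first-stage error must affect $\beta^*$ at all.

Related problems are better understood. With an observed index, (1) is a partially linear model, for which the usual sparse rate is attainable (Müller and van de Geer, 2015; Han, Ren and Zhu, 2017; Yu, Levine and Cheng, 2019). Cui, Guo and Zhang (2024) allow a high-dimensional index, with a fixed number of linear coefficients and a minimum-signal condition. Expansions and bias corrections for estimated covariates are given by Mammen, Rothe and Schienle (2012), Hahn and Ridder (2013), Escanciano and Pérez-Izquierdo (2023) and Wu et al. (2026). Pan and Zhang (2024) construct orthogonal moments for selection models. Song (2026) finds minimax rates in the fixed-dimensional Gaussian selection model. To my knowledge, the minimax rate for $\beta^*$ in (1) has not been determined.

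This paper makes three contributions. Write $\delta_1=\sqrt{k_1\log d/n}$ and $\delta_2=\sqrt{k_2\log p/n}$.

First, a Lasso with fixed effects for short intervals of the estimated index has error $O(\delta_2+\delta_1)$ whenever $g$ is Lipschitz. This replaces (2).

Second, if the index has a bounded density, the first-stage term can be lowered to $\delta_1^{\nu\wedge2}$. It can therefore be much smaller than the first-stage error itself.

Third, these rates are matched by lower bounds for $\beta^*$ alone. The first-stage terms are unavoidable even when $\beta^*$ has a single non-zero coordinate in a known position.

Several ingredients are borrowed. Interval dummies go back to Cosslett (1991), and grouping as an instrument to Wald (1940). The balancing weights follow the debiasing idea of Zhang and Zhang (2014), Javanmard and Montanari (2014) and Athey, Imbens and Wager (2018). The Lasso arguments follow Negahban et al. (2012). Mixing over sparse nuisance vectors to obtain a lower bound of order $k_1\log d/n$ is familiar from Cai and Guo (2017).

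Section 2 states the assumptions, Section 3 defines the estimators, and Section 4 gives the results. Section 5 concludes. Appendix I contains the main proofs and Appendix II the technical lemmas.

## 2 Identification assumptions

**Notation.** The $l_q$-norm of a vector is $|v|_q$. For $v\in\mathbb R^n$, let $|v|_n^2=n^{-1}\sum_iv_i^2$. The sub-Gaussian norm is $\|Z\|_{\psi_2}=\inf\{c>0:\mathbb Ee^{Z^2/c^2}\le2\}$. The index is $u=w^T\theta^*$. Define

$$\mathbb C(s,m)=\{a\in\mathbb R^m:|a|_2=1,\ |a|_1\le8\sqrt s\}.$$

The sample size is $3n$. As in Zhu (2014), $p\wedge d\ge n$, and we take $n\ge3$. A constant $K\ge1$ is fixed throughout.

**Assumption 2.1** (Sampling). The observations $(w,x,y_1,y_2)$ are i.i.d. from (1). The error $\epsilon_1$ is independent of $(w,x)$ with known distribution function $F$, either standard normal or logistic. For all unit vectors $a,b$ and all $r\in\mathbb R$,

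$$\|x^Ta\|_{\psi_2}\vee\|w^Tb\|_{\psi_2}\vee|\theta^*|_2\le K,\qquad \mathbb E(w^Tb)^2\ge1/K,\qquad\mathbb E[e^{r\eta}\mid w,x,y_1=1]\le e^{K^2r^2/2}.$$

**Assumption 2.2** (Sparsity). For some $q_1,q_2\in[0,1]$, $R_1\ge4$ and $R_2\ge1$,

$$\sum_j|\theta_j^*|^{q_1}\le R_1,\qquad\sum_j|\beta_j^*|^{q_2}\le R_2,$$

with the convention $0^0=0$.

For $j=1,2$, define

$$\lambda_1=\sqrt{\frac{\log d}{n}},\qquad\lambda_2=\sqrt{\frac{\log p}{n}},\qquad s_j=R_j\lambda_j^{-q_j},\qquad\delta_j=\sqrt{s_j}\,\lambda_j.$$

Under exact sparsity, $s_j=R_j=k_j$, and $\delta_j$ is as in the Introduction. In general, $S=\{j:|\beta_j^*|>\lambda_2\}$ satisfies

$$|S|\le s_2,\qquad|\beta^*_{S^c}|_1\le s_2\lambda_2,\tag{3}$$

and the analogous statement holds for $\theta^*$.

**Assumption 2.3** (Restricted identifiability). For every $a\in\mathbb C(s_2,p)$ and every measurable $\psi$,

$$\mathbb E[y_1(x^Ta-\psi(u))^2]\ge1/K.$$

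**Remark.** The left side is smallest at $\psi(u)=\mathbb E[x^Ta\mid u]$. This is therefore a restricted eigenvalue condition on Robinson's residuals. It allows $x$ to be a subvector of $w$ under an exclusion restriction.

**Assumption 2.4** (Smoothness). Let $\nu\ge1$, and let $j_\nu$ be the largest integer strictly below $\nu$. Then $|g^{(j)}|\le K$ for $1\le j\le j_\nu$, and

$$|g^{(j_\nu)}(z)-g^{(j_\nu)}(z')|\le K|z-z'|^{\nu-j_\nu}\quad\text{for all }z,z'.$$

**Assumption 2.5** (Continuous index). The index $u$ has a density bounded by $K$.

Let $\mathcal P_\nu$ be the class of models satisfying Assumptions 2.1–2.4. Let $\mathcal P_\nu^\circ$ be the subclass that also satisfies Assumption 2.5.

**Remark.** These conditions and those behind (2) are not nested. Here $w$ may be unbounded, and nothing is assumed about the smoothness of $\mathbb E[x\mid u]$. On the other hand, $|\theta^*|_2$ is bounded, the tail conditions are placed on $x$ and on the conditional law of $\eta$, and the eigenvalue conditions are not tied to the true supports.

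## 3 Estimation procedures

Split the sample into three parts of size $n$. Averages over the first, second and third parts are written $\mathbb P_n^{(1)}$, $\mathbb Q_n$ and $\mathbb P_n$. The tuning constants $A_0,\dots,A_4,M,T,N_0,N,\kappa,\tau'$ depend only on $K$ and are fixed in Appendix I. Ties are broken by any measurable rule.

### 3.1 The within-cell Lasso

**First-stage estimation.** With $G(z)=\int_{-\infty}^zF$, let

$$\hat\theta\in\arg\min_\theta\ \mathbb P_n^{(1)}[G(w^T\theta)-y_1w^T\theta]+A_0\lambda_1|\theta|_1,\qquad t=w^T\hat\theta.$$

For the logit model this is penalized maximum likelihood.

**Cells.** Put $h=A_2\delta_1$ and consider the grids $h(\mathbb Z+l/N_0)$, $0\le l<N_0$. Choose the grid for which the fewest third-part values $t_i$ lie at distance less than $h/(2N_0)$ from a grid point. The *cells* $I_1,\dots,I_J$ are the half-open intervals of this grid that meet $[-T,T]$.

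A third-part observation *belongs* to cell $j$ if $y_{1i}=1$ and $t_i\in I_j$. In that case $\bar t_i$ denotes the midpoint of $I_j$. Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ that subtracts cell averages and sets to zero the coordinates belonging to no cell.

**Second-stage estimation.** On the third part, compute

$$\hat\beta\in\arg\min_\beta\ \tfrac12|\Pi(y_2-x^T\beta)|_n^2+\lambda|\beta|_1,\qquad\lambda=A_3(\delta_1+\delta_2)/\sqrt{s_2}.\tag{4}$$

### 3.2 The calibrated estimator

The second estimator removes the part of the bias that is linear in $u-t$. Let $\chi(z)=\max\{-M,\min\{z,M\}\}$ and $\phi_a=\chi(x^Ta)$. By Lemma B.4(b), there is a $\tau'$-net $\mathcal N\subset\mathbb C(s_2,p)$ with $\log|\mathcal N|\le Cs_2\log p$. Put $\mathcal F=\{1\}\cup\{\phi_a:a\in\mathcal N\}$ and

$$\mathcal D=\left\{\Delta:\ |\Delta|_2\vee\frac{|\Delta|_1}{\sqrt{s_1}}\le A_1\delta_1,\quad\mathbb P_n(w^T\Delta)^4\vee\mathbb Q_n(w^T\Delta)^4\le(A_1\delta_1)^4\right\}.$$

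**Calibration of the index.** For $\phi\in\mathcal F$ and $j\le J$, define

$$L_{\phi j}(\Delta)=\mathbb P_n[y_1\phi\,\mathbb I\{t\in I_j\}\,w^T\Delta].$$

These quantities, evaluated at $\theta^*-\hat\theta$, are estimated from the second-part selection indicators. For each $\phi$, choose weights $\rho_{\phi1},\dots,\rho_{\phi J}\in\mathbb R^n$ that minimize the convex, coercive function

$$\begin{aligned}\Gamma_\phi(\rho)={}&\frac1{\sqrt n}\sum_j|\rho_j|_n+\delta_2\max_{\sigma\in\{\pm1\}^J}\Big|\sum_j\sigma_j\rho_j\Big|_n\\&+\sup_{\Delta\in\mathcal D}\sum_j\Big|\mathbb Q_n\big[\rho_j\{F(t+w^T\Delta)-F(t)\}\big]-L_{\phi j}(\Delta)\Big|.\end{aligned}\tag{5}$$

Set $\hat L_{\phi j}=\mathbb Q_n[\rho_{\phi j}(y_1-F(t))]$, and let

$$\tilde\Delta\in\arg\min_{\Delta\in\mathcal D}\max_{\phi\in\mathcal F}\sum_j|L_{\phi j}(\Delta)-\hat L_{\phi j}|,\qquad\tilde u=t+w^T\tilde\Delta.$$

**Instruments.** Group the cells into *blocks* of $N$ consecutive cells, the last block possibly shorter. Let $n_B$ be the number of observations belonging to block $B$. Let $z_i$ be $\bar t_i$ minus its average over the block. A block is *good* if $n_B\ge1$ and

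$$\sum_{i\in B}z_i^2\ge\kappa^2(Nh)^2n_B,\qquad\sum_{i\in B}|\tilde u_i-\bar t_i|\le2hn_B.\tag{6}$$

For $a\in\mathcal N$ and $i$ in a good block $B$, put

$$\omega_{ai}=(\Pi\phi_a)_i-z_i\,\frac{\sum_{l\in B}(\Pi\phi_a)_l\,\tilde u_l}{\sum_{l\in B}z_l\tilde u_l}.\tag{7}$$

Put $\omega_{ai}=0$ for all other $i$. Within each block, $\omega_a$ is orthogonal to $1$ and to $\tilde u$.

**Final estimation.** Let

$$\tilde\beta\in\arg\min\left\{|\beta|_1:\ \max_{a\in\mathcal N}\big|\mathbb P_n[\omega_a(y_2-x^T\beta)]\big|\le A_4(\delta_2+\delta_1^{\nu\wedge2})\right\},\tag{8}$$

with $\tilde\beta=0$ if the constraint set is empty.

## 4 Main theoretical results

### 4.1 Upper bound for a Lipschitz selection correction

**Theorem 4.1.** *There are constants $c,C>0$, depending only on $K$, such that the following holds. If $\delta_1\vee\delta_2\le c$, then under every model in $\mathcal P_1$, with probability at least $1-C/n$,*

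$$|\hat\beta-\beta^*|_2\le C(\delta_2+\delta_1).$$

**Remark.** Suppose $k_1=k_2=k$, $|\beta^*|_1\asymp k$ and $\log d\asymp\log p$. Then (2) is of order $k^2\sqrt{\log p/n}$, whereas Theorem 4.1 gives $\sqrt{k\log p/n}$. Under approximate sparsity, the first-stage term in Corollary 4.6 of Zhu (2014) is $R_2^{1/2}(|\beta^*|_1\delta_1)^{1-q_2/2}$. Here it is $\delta_1$.

The gain has two sources. The same linear map $\Pi$ is applied to the outcome and to every regressor, so $x^T\beta^*$ cancels exactly. The index error is then treated as a misspecification of small $l_2$-norm, rather than bounded in each coordinate of the score.

### 4.2 Upper bound for a smoother selection correction

**Theorem 4.2.** *There are constants $c,C>0$, depending only on $K$, such that the following holds. If $\nu>1$ and $\delta_1\vee\delta_2\le c$, then under every model in $\mathcal P_\nu^\circ$, with probability at least $1-C/n$,*

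$$|\tilde\beta-\beta^*|_2\le C(\delta_2+\delta_1^{\nu\wedge2}).$$

**Remark.** For $1\le\nu\le2$ and exact sparsity, the rate $\delta_2$ of a model without selection is thus attained whenever

$$k_1\log d\lesssim n^{1-1/\nu}(k_2\log p)^{1/\nu}.$$

No minimum-signal condition or sparsity of an inverse covariance matrix is needed.

### 4.3 Statistical efficiency via lower bounds on minimax risks

**Theorem 4.3.** *Fix $\nu\ge1$ and $\varepsilon\in(0,1/2)$. There are $K_0,c>0$, depending only on $(\nu,\varepsilon)$, such that the following holds. If $K\ge K_0$, $\delta_1\vee\delta_2\le c$ and $s_2\le p^{1-\varepsilon}$, then*

$$\inf_{\check\beta}\ \sup_{P\in\mathcal P}\ P\left(|\check\beta-\beta^*|_2\ge c\,r_n\right)\ge\frac14$$

*in each of the following cases. The infimum is over all estimators.*

| Case | Class $\mathcal P$ | Range of $s_1$ | Rate $r_n$ |
|---|---|---|---|
| (a) | $\mathcal P_\nu^\circ$, $1\le\nu\le2$ | $s_1\le d^{1-\varepsilon}$ | $\delta_2+\delta_1^\nu$ |
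| (b) | $\mathcal P_\nu^\circ$, $\nu>2$ | $s_1\le d^{1/2-\varepsilon}$ | $\delta_2+\delta_1^2$ |
| (c) | $\mathcal P_\nu$, $\nu\ge1$ | $s_1\le d^{1/2-\varepsilon}$ | $\delta_2+\delta_1$ |

**Remark.** Theorems 4.1 and 4.2 attain $r_n$ in every row, so each $r_n$ is the minimax rate. Since $\mathcal P_1^\circ\subset\mathcal P_1$, part (a) shows that (4) is optimal over $\mathcal P_1$ for all $s_1\le d^{1-\varepsilon}$. Part (b) shows that smoothness beyond two derivatives does not help. Part (c) shows that without Assumption 2.5, smoothness does not help at all.

These are worst-case statements over the law of the regressors. In (a), the least favourable index has a bounded density that oscillates on the scale $\delta_1$. Further restrictions on the design could permit faster rates.

## 5 Conclusion

With a continuous index, the cost of an unknown sparse selection equation is $\delta_1^{\nu\wedge2}$. Without a density condition, it is $\delta_1$. In neither case does the cost grow with the size or the number of the main-equation coefficients.

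Some questions remain open. Estimator (4) needs only two convex programs, but (8) uses an exponentially large net, and no polynomial running time is claimed for it. Both estimators are tuned with knowledge of $K$ and the sparsity levels, and (8) also uses $\nu$. The lower bounds in (b) and (c) are proved only for $s_1\le d^{1/2-\varepsilon}$. The case $\nu<1$ is not treated.

## Appendix I: Main proofs

"With high probability" (w.h.p.) means with probability at least $1-C/n$. Each tuning constant is chosen in terms of $K$ and the constants fixed before it. The threshold on $\delta_1\vee\delta_2$ is chosen last. Since $\delta_j\ge\sqrt{\log n/n}$, a small threshold forces $n$ to be large. Also $J\le C/\delta_1\le C\sqrt n$.

Events that involve the cells are established for each of the $N_0$ grids and then intersected. We set $\eta_i=0$ when $y_{1i}=0$.

Fix $M\ge1$ so that clipping by $\chi$ changes each of $x^Ta$ and $w^Tb$ by at most $1/(4\sqrt K)$ in $L^2$, for all unit vectors $a,b$. Put $\tau=1/(200KM^2)$.

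### A.1 The first stage

**Lemma A.1.** *For suitable $A_0$ and $A_1$, w.h.p. $\Delta^*:=\theta^*-\hat\theta\in\mathcal D$ and $\mathbb P_nt^2\le C$.*

**Proof.** A sub-Gaussian tail bound gives $|\mathbb P_n^{(1)}[(y_1-F(u))w]|_\infty\le A_0\lambda_1/2$ w.h.p., for $A_0$ large.

Let $e$ be the point on the segment from $0$ to $\hat\theta-\theta^*$ with $|e|_2=1\wedge|\hat\theta-\theta^*|_2$. By convexity, the first-stage objective is no larger at $\theta^*+e$ than at $\theta^*$. So Lemma B.3 applies, with penalty $A_0\lambda_1$ and

$$U=\mathbb P_n^{(1)}[G(u+w^Te)-G(u)-F(u)w^Te]\ge0.$$

Choose $T_0$ so that $\mathbb E[\mathbb I\{|u|\le T_0\}\chi(w^Tb)^2]\ge1/(2K)$ for all unit $b$. By Lemma B.2, w.h.p. the sample version is at least $1/(4K)$ for all $b\in\mathbb C(s_1,d)$.

For $|u|\le T_0$ we have $G(u+z)-G(u)-F(u)z\ge c\chi(z)^2$. Also $\chi(rz)^2\ge r^2\chi(z)^2$ for $0\le r\le1$. Hence $U\ge c|e|_2^2$ in the second alternative of Lemma B.3.

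Both alternatives therefore give $|e|_2\le C\delta_1<1$ and $|e|_1\le C\sqrt{s_1}\delta_1$. It follows that $e=\hat\theta-\theta^*$. The remaining bounds follow from Chebyshev's inequality, conditionally on the first part. $\square$

From now on we condition on a first part for which these bounds on $\Delta^*$ hold. Write $D=u-t=w^T\Delta^*$.

### A.2 Identification within cells

Take $N_0=\lceil1/\tau\rceil$ and $A_2=2N_0A_1/\tau$. Take $T$ so large that $\mathbb P_nt^2\le\tau T^2$ on the event of Lemma A.1.

**Lemma A.2.** *In every cell,*

$$\sum_i(\Pi\phi_a)_i\,x_i^Ta\ge\sum_i(\Pi\phi_a)_i^2.\tag{9}$$

*Moreover, w.h.p., for all $a\in\mathbb C(s_2,p)$,*

$$|\Pi(x^Ta)|_n^2\ge|\Pi\phi_a|_n^2\ge\frac2{5K}.$$

**Proof.** Write both sides of (9) as sums over pairs in the cell, and use $(\chi(z)-\chi(z'))(z-z')\ge(\chi(z)-\chi(z'))^2$. This proves (9). Summing over cells and applying the Cauchy–Schwarz inequality gives $|\Pi(x^Ta)|_n\ge|\Pi\phi_a|_n$.

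By Assumption 2.3 and the choice of $M$, we have $\mathbb E[y_1(\phi_a-\psi(u))^2]\ge9/(16K)$ for every $\psi$. By Lemma B.2, w.h.p.

$$\mathbb P_n[y_1(\phi_a-\psi(u))^2]\ge\frac1{2K}\tag{10}$$

for all $a\in\mathbb C(s_2,p)$ and all $\psi$ that are bounded by $M$, constant on each cell, and zero outside the cells.

The values $t_i$ and $u_i$ lie in a common interval $I_j$ unless one of the following holds:

- $|t_i|>T$;
- $|D_i|\ge h/(2N_0)$;
- $t_i$ is at distance less than $h/(2N_0)$ from the grid.

Each case occurs for at most $\tau n$ observations. For the first two, use Markov's inequality. For the third, note that these neighbourhoods of the $N_0$ grids are disjoint.

Now let $\psi$ in (10) be given by the cell averages of $\phi_a$. Discarding the exceptional observations yields

$$|\Pi\phi_a|_n^2\ge\frac1{2K}-4M^2\cdot3\tau\ge\frac2{5K}.\qquad\square$$

### A.3 Theorem 4.1

**Proof.** Put $r_i=g(u_i)-g(\bar t_i)$ for observations belonging to a cell, and $r_i=0$ otherwise. Then

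$$\Pi(y_2-x^T\beta^*)=\Pi(r+\eta),\qquad|r|_n\le K(|D|_n+h)\le C\delta_1.$$

By Lemma B.1(a), w.h.p. every regressor satisfies $|x_j|_n\le C$. Conditionally on $(w,x,y_1)$, a sub-Gaussian tail bound then gives, w.h.p.,

$$\max_j|\mathbb P_n[(\Pi x_j)\eta]|\le C\lambda_2.$$

Choose $A_3\ge1$ so that this is at most $\lambda/2$ and $|r|_n^2\le s_2\lambda^2$.

Let $e=\hat\beta-\beta^*$. Optimality in (4) and the inequality $ab\le a^2/4+b^2$ give

$$\tfrac14|\Pi(x^Te)|_n^2+\lambda|\beta^*+e|_1\le\lambda|\beta^*|_1+\tfrac\lambda2|e|_1+s_2\lambda^2.$$

Apply Lemma B.3, using (3). In its first alternative, $|e|_2\le2\sqrt{s_2}\lambda$. In its second, $e/|e|_2\in\mathbb C(s_2,p)$, and Lemma A.2 gives $|e|_2^2/(10K)\le4\sqrt{s_2}\lambda|e|_2$. In either case,

$$|e|_2\le40KA_3(\delta_1+\delta_2).\qquad\square$$

### A.4 Accuracy of the calibration

**Lemma A.3.** *For any fixed $\tau'$, w.h.p.*

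$$\max_{\phi\in\mathcal F}\sum_j\big|\mathbb P_n[y_1\phi\,\mathbb I\{t\in I_j\}(u-\tilde u)]\big|\le C(\delta_2+\delta_1^2).$$

**Proof.** *Step 1: reduction to (5).* Condition on the second-part regressors and on the third-part values of $(w,x,y_1)$. This fixes the weights $\rho_{\phi j}$. The sum

$$\sum_j\big|\mathbb Q_n[\rho_{\phi j}(y_1-F(u))]\big|$$

is a convex function of the independent second-part indicators. Its mean is at most $n^{-1/2}\sum_j|\rho_{\phi j}|_n$. Its Lipschitz constant is at most $n^{-1/2}\max_\sigma|\sum_j\sigma_j\rho_{\phi j}|_n$.

Apply Lemma B.4(a) with a union bound over $\mathcal F$, noting that $\log(n|\mathcal F|)\le Cn\delta_2^2$. W.h.p. the sum is at most $C$ times the first two terms of (5), for every $\phi$. Since $\Delta^*\in\mathcal D$, the third term of (5) bounds the bias. Thus

$$\sum_j|\hat L_{\phi j}-L_{\phi j}(\Delta^*)|\le C\min_\rho\Gamma_\phi(\rho).$$

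By the definition of $\tilde\Delta$ and the triangle inequality, it suffices to exhibit weights with $\Gamma_\phi\le C(\delta_2+\delta_1^2)$. These comparison weights may depend on the unknown model.

*Step 2: comparison weights.* Let $\Sigma=\mathbb E[F'(t)ww^T]$. For a unit vector $b$ and a large constant $T_1$,

$$b^T\Sigma b\ge\min_{|z|\le T_1}F'(z)\,\big\{K^{-1}-CP(|t|>T_1)^{1/2}\big\}\ge c.$$

Define

$$\gamma_j=\Sigma^{-1}\mathbb E[y_1\phi\,\mathbb I\{t\in I_j\}w],\qquad\rho_j=w^T\gamma_j.$$

For a sign vector $\sigma$, write $\gamma_\sigma=\sum_j\sigma_j\gamma_j$ and $\phi_\sigma=\phi\sum_j\sigma_j\mathbb I\{t\in I_j\}$. Since $|\phi_\sigma|\le M$, we have $|\gamma_\sigma|_2\le C$.

Let $\pi_j=P(t\in I_j)$. Jensen's inequality, conditionally on $t\in I_j$, gives

$$\mathbb E[\mathbb I\{t\in I_j\}|w^Tb|]\le K\pi_j\sqrt{\log(2/\pi_j)}$$

for every unit $b$. By the Cauchy–Schwarz inequality and the bound on the entropy of a distribution with $J+1$ atoms,

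$$\sum_j|\gamma_j|_2\le C\Big(\sum_j\pi_j\log(2/\pi_j)\Big)^{1/2}\le C\sqrt{\log n}.$$

By (14) and a union bound, w.h.p. $\mathbb Q_n(w^T\gamma)^2\le C|\gamma|_2^2$ for all of the at most $|\mathcal F|(2^J+J)$ vectors $\gamma_j,\gamma_\sigma$. Since $\sqrt{\log n/n}\le\delta_2$, the first two terms of (5) are at most $C\delta_2$.

*Step 3: the bias term.* Write the sum of absolute values in (5) as a maximum over $\sigma$. We have $\Sigma\gamma_\sigma=\mathbb E[y_1\phi_\sigma w]$, and $F''$ is bounded. So the expression for a given $\sigma$ and $\Delta$ equals

$$(\mathbb Q_n-\mathbb E)[(w^T\gamma_\sigma)F'(t)\,w^T\Delta]-(\mathbb P_n-\mathbb E)[y_1\phi_\sigma w^T\Delta]+O\big(\mathbb Q_n[|w^T\gamma_\sigma|(w^T\Delta)^2]\big).$$

On $\mathcal D$, the remainder is $O(\delta_1^2)$ by the Cauchy–Schwarz inequality.

To the other two terms apply Lemma B.1(b) with $r=\log(n2^J|\mathcal F|)\le C(\delta_1^{-1}+n\delta_2^2)$. Note that $r\le n$ once $\delta_1\vee\delta_2$ is small. W.h.p., uniformly in $\phi$, $\sigma$ and $\Delta\in\mathcal D$, the two terms are at most

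$$C\delta_1\big(\delta_1+\delta_2+(n\delta_1)^{-1/2}\big)\le C(\delta_1^2+\delta_2).\qquad\square$$

### A.5 Theorem 4.2

**Proof.** Assumption 2.4 with $\nu>2$ implies the same assumption with $\nu=2$, so we may suppose $\nu\le2$. Set $\kappa=\tau/(21KT)$, and take $N\ge8/\kappa^2$.

*Step 1: at most $7\tau n$ observations belong to blocks that are not good.* A block that violates the second condition in (6) has $\sum_{i\in B}|w_i^T\tilde\Delta|>hn_B$. Since $\tilde\Delta\in\mathcal D$, such blocks contain at most $nA_1\delta_1/h\le\tau n$ observations.

For a union $E$ of cells, let $E^+$ be its $h$-neighbourhood and $|E^+|$ the length of that set. By Hoeffding's inequality over the $2^J$ unions and by Assumption 2.5, w.h.p., for all $E$,

$$\mathbb P_n(t\in E)\le\mathbb P_n(u\in E^+)+\mathbb P_n(|D|>h)\le K|E^+|+2\tau.$$

In a block that violates the first condition in (6), at least half of the observations have $|z_i|\le2\kappa Nh$. Let $E$ be the union of the cells of these observations, over all such blocks. Each block contributes at most $4\kappa Nh+3h\le7\kappa Nh$ to $|E^+|$. There are at most $3T/(Nh)$ blocks, so $K|E^+|\le\tau$. These blocks therefore contain at most $6\tau n$ observations.

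*Step 2: the instruments are relevant.* In a good block,

$$\sum z_i\tilde u_i=\sum z_i^2+\sum z_i(\tilde u_i-\bar t_i)\ge n_B\{\kappa^2(Nh)^2-2Nh^2\}\ge\tfrac12n_B\kappa^2(Nh)^2,$$

and

$$\Big|\sum(\Pi\phi_a)_i\tilde u_i\Big|=\Big|\sum(\Pi\phi_a)_i(\tilde u_i-\bar t_i)\Big|\le4Mhn_B.$$

So (7) is well defined, and its second term is at most $8M/(\kappa^2N)\le M$ in absolute value. In particular, $|\omega_{ai}|\le3M$. On each cell of a good block,

$$\omega_{ai}=\phi_a(x_i)-c_{aj}\quad\text{for a constant }c_{aj}\text{ with }|c_{aj}|\le2M.\tag{11}$$

By (9), Lemma A.2, Step 1 and Lemma B.1(a),

$$\mathbb P_n[\omega_ax^Ta]\ge\frac2{5K}-4M^2\cdot7\tau-\frac{8MC}{\kappa^2N}\ge\frac1{8K}$$

for all $a\in\mathcal N$, once $N$ is large enough.

Let $v\in\mathbb C(s_2,p)$, and choose $a\in\mathcal N$ with $|a-v|_2\le\tau'$. Lemma B.1(a) gives $|x^T(a-v)|_n\le C(\tau'+16\delta_2)$. Taking $\tau'$ small, we obtain

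$$\max_{a\in\mathcal N}\mathbb P_n[\omega_ax^Tv]\ge\frac1{16K}\quad\text{for all }v\in\mathbb C(s_2,p).\tag{12}$$

*Step 3: $\beta^*$ is feasible.* The instruments are bounded and do not depend on any $\eta_i$. A conditional sub-Gaussian bound gives $\max_a|\mathbb P_n[\omega_a\eta]|\le C\delta_2$ w.h.p.

Let $t_B$ be the centre of block $B$. For $i\in B$,

$$\big|g(u_i)-g(t_B)-g'(t_B)(u_i-t_B)\big|\le K(Nh+|D_i|)^\nu.$$

Within $B$, the instruments are orthogonal to $1$ and $\tilde u$. Hence

$$\mathbb P_n[\omega_ag(u)]=\sum_{B\text{ good}}g'(t_B)\,\frac1n\sum_{i\in B}\omega_{ai}(u_i-\tilde u_i)+O(\delta_1^\nu).$$

By (11), the bound $|g'|\le K$, and Lemma A.3 applied to $\phi_a$ and to $1$, the sum is $O(\delta_2+\delta_1^2)$. Thus $\beta^*$ is feasible in (8) when $A_4$ is large.

*Step 4: the error bound.* Let $e=\tilde\beta-\beta^*$. Since $|\tilde\beta|_1\le|\beta^*|_1$, Lemma B.3 applies with $U=0$ and $\lambda=\lambda_2$. Either $|e|_2\le2\delta_2$, or $e/|e|_2\in\mathbb C(s_2,p)$. In the latter case, (12) and the feasibility of both vectors give

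$$|e|_2\le32KA_4(\delta_2+\delta_1^\nu).\qquad\square$$

### A.6 Lemmas for Theorem 4.3

In Sections A.6 and A.7, constants may depend on $(\nu,\varepsilon)$ but not on $K$. A quantity is $o(1)$ if it tends to zero as $d\to\infty$, uniformly in the other parameters.

Let

$$k=\lfloor s_1/2\rfloor,\qquad m=\lfloor(d-2)/k\rfloor,\qquad\delta^2=c_0k\log m/n,$$

where $c_0>0$ is small. If $s_1\le d^{1-\varepsilon}$, then $m\ge d^\varepsilon$ and $\delta\asymp\delta_1$.

Fix $k$ disjoint groups of $m$ coordinates in $\mathbb R^{d-2}$. Draw $\vartheta$ by placing the value $k^{-1/2}$ on one uniformly chosen coordinate of each group, independently across groups. We use models of the form

$$w=(w_1,w_2,V\xi),\qquad x=(x_1,x'),\qquad\theta^*=(\theta_1,\theta_2,\delta\vartheta),\qquad\beta^*=(\beta_1,0,\dots,0).$$

Here $\xi$ is standard normal, $x'$ consists of independent random signs, and $\zeta=(w_1,w_2,V,x_1)$ is bounded. The variables $\xi,x',\zeta,\vartheta$ are independent. In every construction,

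$$0\le V\le2,\qquad|\theta_1|\vee|\theta_2|\vee|\beta_1|\le1,\qquad|\theta_1w_1+\theta_2w_2|\le3,\qquad|g'|\le1.$$

Assumption 2.2 holds, because $2+k\lambda_1^{q_1}\le R_1$. Since $x'$ is centred and independent of everything else, Assumption 2.3 reduces, for large $K$, to

$$\inf_\psi\mathbb E[y_1(x_1-\psi(u))^2]\ge c.\tag{13}$$

Given selection, let $y_2\in\{\pm1\}$ have mean $\mu=\beta_1x_1+g(u)$, where $|\mu|\le1/2$. Then $\eta$ is bounded and $y_1=|y_2|$. We reveal $(\zeta,\xi)$ to the estimator, which can only help it.

With $Z=\xi^T\vartheta\sim N(0,1)$, the conditional probabilities of $y_2$ are

$$f(0\mid\zeta,Z)=1-F(u),\qquad f(\pm1\mid\zeta,Z)=F(u)(1\pm\mu)/2.$$

They are $C\delta$-Lipschitz in $Z$ and at least $ce^{-8\delta^2Z^2}$.

**Lemma A.4** (Posterior overlap). *Let $\vartheta'$ be a draw from the posterior of $\vartheta$ given any part of the data. If $c_0$ is small enough, then for every integer $\ell\ge1$,*

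$$\mathbb E\langle\vartheta,\vartheta'\rangle^\ell\le C_\ell\big(k^{1-\ell}m^{-(1-\varepsilon)}+m^{-\ell(1-\varepsilon)}\big).$$

**Proof.** Put $\alpha=2/\varepsilon$. Fix $r$ groups, and reveal $\vartheta$ on all the others. There remain $m^r$ equally likely candidates, whose squared distances from one another are at most $2r/k$.

For probability vectors $f$ and $f_0$, Taylor's theorem gives

$$\sum_yf_0(f/f_0)^\alpha\le1+C\sum_y(f-f_0)^2f_0^{1-\alpha}.$$

Apply this to two candidates. By the two bounds on $f$ and the Cauchy–Schwarz inequality, the expectation of the right side over $(\zeta,\xi)$ is at most $1+C\delta^2r/k$ when $\delta$ is small.

Let $\mathcal L$ be the full-sample likelihood ratio of any candidate against a fixed one, and let $\mathbb E_0$ denote expectation under the fixed one. Then

$$\mathbb E_0\mathcal L^\alpha\le\exp(3Cc_0r\log m)\le m^r.$$

Any rule therefore guesses the correct candidate with probability at most

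$$m^{-r}\,\mathbb E_0\max\mathcal L\le m^{-r}(m^r\cdot m^r)^{1/\alpha}=m^{-r(1-\varepsilon)}.$$

This also bounds the probability that $\vartheta'$ agrees with $\vartheta$ on the $r$ groups.

Finally, $\langle\vartheta,\vartheta'\rangle$ is the fraction of groups on which the two vectors agree. Expanding its $\ell$-th power gives the bound $C_\ell\sum_{r=1}^\ell k^{r-\ell}m^{-r(1-\varepsilon)}$. The largest term of this geometric sum is the first or the last. $\square$

**Lemma A.5.** *Suppose $s_1\le d^{1/2-\varepsilon}$. Let $\bar P$ be the law of $3n$ i.i.d. observations in which $y_2$ has conditional probabilities $\bar f(y\mid\zeta)=\mathbb E_Zf(y\mid\zeta,Z)$. The Kullback–Leibler divergence of the mixture over $\vartheta$ from $\bar P$ is $o(1)$.*

**Proof.** Let $\pi_i[\cdot]$ denote the posterior mean given the first $i-1$ observations. The chain rule and the $\chi^2$ bound on each term give

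$$\mathrm{KL}\le\sum_i\mathbb E\sum_y\frac{\pi_i[f-\bar f]^2}{\bar f},$$

where $f$ and $\bar f$ are evaluated at $(\zeta_i,\xi_i)$. These regressors are independent of $\pi_i$. Moreover, $\bar f\ge c$ and $\mathrm{Var}_Zf\le C\delta^2$.

Write the square as an average over two posterior draws. Lemma B.4(c) and Lemma A.4, both with $\ell=1$, give

$$\mathrm{KL}\le Cn\delta^2m^{-(1-\varepsilon)}\le Cd^{-\varepsilon}\log d.$$

The last step uses $m^{1-\varepsilon}\ge d^{(1/2+\varepsilon)(1-\varepsilon)}\ge d^{1/2}$. $\square$

### A.7 Theorem 4.3

It suffices to prove the lower bound separately for $\delta_2$ and for the relevant power of $\delta_1$.

For the latter, we construct a null mixture with $\beta_1=0$ and an alternative mixture with $\beta_1\ne0$, at total variation distance $o(1)$. Every estimator then errs by at least $|\beta_1|/2$, with probability at least $1/4$, under some model in one of the two mixtures.

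**The term $\delta_2$.** Let $w$, $x$ and $\eta$ be independent and standard normal. Take $g=0$, and let $\theta^*$ be the first basis vector. Put $k'=\lfloor s_2\rfloor$ and $m'=\lfloor p/k'\rfloor\ge p^\varepsilon/2$. Consider the vectors $\beta^*$ with one entry $c_1\lambda_2$ in each of $k'$ groups of size $m'$. The resulting models lie in $\mathcal P_\nu^\circ$.

At most $2^{k'}(m')^{k'/2}$ of these vectors differ from a given one in fewer than $k'/2$ groups. Greedy selection therefore gives at least $(m')^{k'/4}$ vectors at mutual distance at least $c_1\lambda_2\sqrt{k'}$. Their pairwise divergences are at most $3c_1^2k'\log p$. For small $c_1$, Fano's inequality gives the bound, as in Raskutti, Wainwright and Yu (2011).

**Part (a): the design.** Fix an integer $\ell\ge4/\varepsilon+1$ and a large constant $\Lambda$. Let $w_1$ be uniform on the lattice $\mathbb L=\Lambda\delta\mathbb Z\cap[1,2]$. Independently, let $V$ be uniform on $\{1,2\}$ and let $w_2$ be a random sign. Set $x_1=V-1$ and $(\theta_1,\theta_2)=(1,0)$. Then

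$$u=w_1+\delta VZ.$$

Assumption 2.1 holds, and $u$ has a density bounded by $C\Lambda$. The conditional densities $f_1,f_2$ of $u$ given $V=1,2$ satisfy $f_2\ge f_1/2$. Therefore

$$\mathbb E[y_1(x_1-\psi(u))^2]\ge\tfrac14\int Ff_1\{\psi^2+(1-\psi)^2\}\ge\tfrac18\int Ff_1\ge c,$$

which is (13).

**Part (a): the two hypotheses.** Under the null, take $g=0$ and $\beta_1=0$. Under the alternative, we choose $g$ so that $F(u)\mu$ is orthogonal to all polynomials in $Z$ of degree below $\ell$, for every value of $\zeta$.

The functions $z^re^{-z^2/(2v^2)}$, for $0\le r<\ell$ and $v\in\{1,2\}$, are linearly independent on $(-1,1)$. So there are $\psi_{rv}\in C_c^\infty(-1,1)$ with

$$\mathbb E[\psi_{rv}(v'Z)Z^{r'}]=\mathbb I\{(r,v)=(r',v')\}.$$

We look for a function

$$\Psi(z)=\sum_{a\in\mathbb L}\sum_{r,v}c_{arv}\,\psi_{rv}\big((z-a)/\delta\big)$$

such that

$$\mathbb E[\Psi(a+\delta vZ)Z^r]=-(v-1)\,\mathbb E[F(a+\delta vZ)Z^r]\quad\text{for all }a,r,v.$$

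The matrix of this linear system is the identity plus entries that couple distinct lattice points. An entry coupling points $j$ lattice steps apart is at most

$$C\,\mathbb E\big[|Z|^r\,\mathbb I\{|Z|\ge(\Lambda j-1)/2\}\big].$$

For $\Lambda$ large, the absolute row sums of these entries are at most $1/2$. The system therefore has a solution with $\max|c_{arv}|\le C$. Bumps at distinct lattice points have disjoint supports. Hence $|\Psi^{(j)}|\le C\delta^{-j}$ for $j\le2$, and $\Psi$ is supported in $[0,3]$.

Under the alternative, set

$$\beta_1=b\delta^\nu,\qquad g=\beta_1\Psi/F,$$

with $b>0$ a small constant. Then $|g^{(j)}|\le Cb\delta^{\nu-j}$ for $j\le2$. This gives Assumption 2.4, along with $|g'|\le1$ and $|\mu|\le\delta$. Also

$$F(u)\mu=\beta_1\{\Psi(u)+(V-1)F(u)\}$$

has the required orthogonality.

**Part (a): the divergence.** The two mixtures give the same law to the regressors and selection indicators. Under the null, the observed outcomes are independent fair signs.

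Under the alternative, let $\pi_i[\cdot]$ be the posterior mean given $(\zeta_j,\xi_j,y_{1j})_{j\ne i}$ and $(y_{2j})_{j<i}$. Given also $(\zeta_i,\xi_i)$, selection has probability $\pi_i[F]$. After selection, $y_{2i}$ has mean $\pi_i[F\mu]/\pi_i[F]$.

A random sign with mean $\mu_0$ has divergence at most $\mu_0^2$ from a fair sign. The chain rule and the Cauchy–Schwarz inequality thus give

$$\mathrm{KL}\le\sum_i\mathbb E\frac{\pi_i[F\mu]^2}{\pi_i[F]}\le\delta\sum_i\big(\mathbb E\,\pi_i[F\mu]^2\big)^{1/2}\big(\mathbb E\,\pi_i[F]^{-2}\big)^{1/2}.$$

By Jensen's inequality, $\mathbb E\,\pi_i[F]^{-2}\le\mathbb EF(u)^{-2}\le C$. Since $(\zeta_i,\xi_i)$ is independent of $\pi_i$, Lemma B.4(c) gives

$$\mathbb E\,\pi_i[F\mu]^2\le\delta^2\,\mathbb E\langle\vartheta,\vartheta'\rangle^\ell.$$

Lemma A.4 now yields

$$\mathrm{KL}\le Ck\log m\,\big(k^{1-\ell}m^{-1/2}+m^{-\ell/2}\big)^{1/2}=o(1),$$

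because $\ell\ge3$, $k\le m^{1/\varepsilon}$ and $\ell\ge4/\varepsilon+1$. Pinsker's inequality completes part (a).

**Part (b).** Let $w_1$ be uniform on $[1,2]$, and let $V$ be independent and uniform on $\{0,1\}$. Define $a(w_1)$ by

$$\mathbb E_ZF(a(w_1)+\delta Z)=F(w_1).$$

We have $F''<0$ on $[1,2]$. A Taylor expansion therefore gives $a(w_1)-w_1\asymp\delta^2$, and implicit differentiation gives $a'\in[1/2,2]$. Set

$$w_2=V\,\frac{a(w_1)-w_1}{\delta^2},\qquad x_1=V\,\frac{\mathrm{Var}_ZF(a(w_1)+\delta Z)}{\delta^2F(w_1)}.$$

Both variables vanish when $V=0$, and lie between two positive constants when $V=1$. In particular, $\mathbb Eww^T$ has eigenvalues bounded away from zero.

Take $g=F/4$ under both hypotheses. Under the null, let $\theta^*=(1,0,0)$ and $\beta_1=0$. Under the alternative, let $\theta^*=(1,\delta^2,\delta\vartheta)$ and $\beta_1=-\delta^2/4$.

Under either hypothesis, and for either value of $V$, the conditional density of $u$ is at most $2$, and at least $1/4$ on $[5/4,7/4]$. This gives Assumption 2.5. It also gives (13), since $\psi(u)$ cannot be close both to $0$ and to the values that $x_1$ takes when $V=1$.

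Under the alternative, $\mathbb E_ZF(u)=F(w_1)$ and

$$\mathbb E_Z[F(u)\mu]=\tfrac14\{F(w_1)^2+\mathrm{Var}_ZF(u)\}-\tfrac14\delta^2x_1F(w_1)=\tfrac14F(w_1)^2.$$

So the law $\bar P$ of Lemma A.5 is exactly the null law. Part (b) follows.

**Part (c).** Let $w_1,w_2$ be independent random signs. Take $V=1$ and $(\theta_1,\theta_2)=(\delta,0)$, so that $u=\delta(w_1+Z)$. Set

$$x_1=\frac1\delta\left(\frac18-\frac{\mathbb E_ZF(u)^2}{4\,\mathbb E_ZF(u)}\right)=-\frac{F'(0)}4w_1+O(\delta).$$

The two values of $x_1$ are separated by a constant. The corresponding laws of $u/\delta$ are $N(\pm1,1)$, so (13) holds.

Under the null, take $g\equiv1/8$ and $\beta_1=0$. Under the alternative, take $g=F/4$ and $\beta_1=\delta$. Both hypotheses give $\mathbb E_Z[F(u)\mu]=\mathbb E_ZF(u)/8$. By Lemma A.5, both mixtures are within total variation distance $o(1)$ of the same law $\bar P$. This proves part (c). $\square$

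## Appendix II: Technical lemmas and the proofs

In Lemmas B.1 and B.2, $z\in\mathbb R^m$ satisfies $\|z^Ta\|_{\psi_2}\le K$ for all unit $a$. We assume $m\ge n$, $s\ge1$ and $\delta^2=s\log m/n\le1$. For i.i.d. variables with $\|Z\|_{\psi_2}\le K$, Chernoff's bound gives

$$P\big(\mathbb P_nZ^2>AK^2\big)\le2^ne^{-An}.\tag{14}$$

**Lemma B.1.**

*(a) W.h.p., $|z^Tv|_n\le C\big(|v|_2+|v|_1\sqrt{\log m/n}\big)$ for all $v$.*

*(b) Let $\|Y\|_{\psi_2}\le C$ and $0\le r\le n$. With probability at least $1-2e^{-r}$, for all $v$,*

$$|(\mathbb P_n-\mathbb E)[Yz^Tv]|\le C\big(\delta+\sqrt{r/n}\big)\big(|v|_2+|v|_1/\sqrt s\big).$$

**Proof.** Order the coordinates of $v$ by magnitude and cut them into groups of size $\lceil s\rceil$. This writes $v=\sum_jv_j$, where each $v_j$ is $\lceil s\rceil$-sparse and

$$\sum_j|v_j|_2\le|v|_2+|v|_1/\sqrt s.$$

Take a $1/2$-net of the unit sphere on each support of size $\lceil s\rceil$. The union of these nets has at most $(5m)^{\lceil s\rceil}$ points. The supremum of any seminorm over the sparse unit vectors is at most twice its maximum over this union.

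For (b), apply Bernstein's inequality to the sub-exponential variables $Yz^Tv$ on the net. For (a), take $s=n/\log m$ and apply (14) on the net. $\square$

**Lemma B.2.** *Let $\iota$ be an indicator variable and $E_1,\dots,E_J$ disjoint events. Let $\psi$ range over the functions $\sum_jc_j\mathbb I_{E_j}$ with $|c_j|\le M$. W.h.p.,*

$$\sup_{a\in\mathbb C(s,m),\,\psi}\big|(\mathbb P_n-\mathbb E)[\iota\{\chi(z^Ta)-\psi\}^2]\big|\le C\big(\delta+\sqrt{J/n}\big).$$

**Proof.** Let $\sigma_i$ be independent random signs. Use symmetrization, and then the contraction principle (Ledoux and Talagrand, 1991, Theorem 4.12) for the square and for $\chi$. The expected supremum is at most

$$C\sqrt s\,\mathbb E|\mathbb P_n[\sigma\iota z]|_\infty+C\sum_j\mathbb E|\mathbb P_n[\sigma\iota\mathbb I_{E_j}]|\le C\big(\delta+\sqrt{J/n}\big).$$

The summands lie in $[0,4M^2]$. By the bounded differences inequality, w.h.p. the supremum exceeds its mean by at most $C\sqrt{\log n/n}\le C\delta$. $\square$

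**Lemma B.3.** *Suppose $|S|\le s$, $|b_{S^c}|_1\le s\lambda$, $U\ge0$, and*

$$U+\lambda|b+e|_1\le\lambda|b|_1+\tfrac\lambda2|e|_1+s\lambda^2.$$

*Then one of the following holds:*

1. *$|e|_2\le2\sqrt s\lambda$ and $|e|_1\le14s\lambda$;*
2. *$e\ne0$, $|e|_1\le7\sqrt s|e|_2$ and $U\le4\sqrt s\lambda|e|_2$.*

**Proof.** The triangle inequality gives $|b|_1-|b+e|_1\le2|e_S|_1-|e|_1+2s\lambda$. Hence

$$U+\tfrac\lambda2|e|_1\le2\sqrt s\lambda|e|_2+3s\lambda^2.$$

The right side is at most $7s\lambda^2$ if $|e|_2\le2\sqrt s\lambda$. Otherwise it is at most $\tfrac72\sqrt s\lambda|e|_2$. $\square$

**Lemma B.4** (Standard results).

*(a) Let $Y_1,\dots,Y_n$ be independent with values in $[0,1]$, and let $H$ be convex and $L$-Lipschitz in the Euclidean norm. Then $P(H(Y)>\mathbb EH(Y)+Lr)\le e^{-r^2/2}$ for all $r>0$.*

*(b) The $l_1$-ball of radius $R$ in $\mathbb R^p$ can be covered by $(2p+1)^{\lceil R^2/r^2\rceil}$ Euclidean balls of radius $r$.*

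*(c) Let $(Z,Z')$ be jointly normal with standard marginals and correlation $\varrho\ge0$. If $H\in L^2(N(0,1))$ is orthogonal to all polynomials of degree below $\ell$, then $\mathbb E[H(Z)H(Z')]\le\varrho^\ell\,\mathbb EH(Z)^2$.*

**Remark.** Part (a) is Theorem 6.10 of Boucheron, Lugosi and Massart (2013). Part (b) is Maurey's covering bound. Part (c) follows from Mehler's formula $\mathbb E[H(Z)H(Z')]=\sum_ja_j^2\varrho^j$, where the $a_j$ are the coefficients of $H$ in the orthonormal Hermite basis.

## References

Ahn, H. and Powell, J. L. (1993). Semiparametric estimation of censored selection models with a nonparametric selection mechanism. *J. Econometrics* 58.

Athey, S., Imbens, G. W. and Wager, S. (2018). Approximate residual balancing. *J. R. Stat. Soc. B* 80.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45.

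Cosslett, S. R. (1991). Semiparametric estimation of a regression model with sample selectivity. In *Nonparametric and Semiparametric Methods in Econometrics and Statistics*. Cambridge University Press.

Cui, S., Guo, X. and Zhang, Z. (2024). Estimation and inference in ultrahigh dimensional partially linear single-index models. arXiv:2404.04471.

Escanciano, J. C. and Pérez-Izquierdo, T. (2023). Automatic locally robust GMM with machine-learning-generated regressors. arXiv:2301.10643.

Hahn, J. and Ridder, G. (2013). Asymptotic variance of semiparametric estimators with generated regressors. *Econometrica* 81.

Han, F., Ren, Z. and Zhu, Y. (2017). Pairwise difference estimation of high dimensional partially linear model. arXiv:1705.08930.

Heckman, J. J. (1979). Sample selection bias as a specification error. *Econometrica* 47.

Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15.

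Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Mammen, E., Rothe, C. and Schienle, M. (2012). Nonparametric regression with nonparametrically generated covariates. *Ann. Statist.* 40.

Müller, P. and van de Geer, S. (2015). The partial linear model in high dimensions. *Scand. J. Statist.* 42.

Negahban, S., Ravikumar, P., Wainwright, M. J. and Yu, B. (2012). A unified framework for high-dimensional analysis of M-estimators with decomposable regularizers. *Statist. Sci.* 27.

Newey, W. K. (2009). Two-step series estimation of sample selection models. *Econometrics J.* 12.

Pan, Z. and Zhang, Y. (2024). Locally robust semiparametric estimation of sample selection models without exclusion restrictions. arXiv:2412.01208.

Raskutti, G., Wainwright, M. J. and Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. *IEEE Trans. Inform. Theory* 57.

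Robinson, P. M. (1988). Root-N-consistent semiparametric regression. *Econometrica* 56.

Song, Z. (2026). Minimax slope estimation and support recovery under weak Gaussian selection. arXiv:2610.24749.

Wald, A. (1940). The fitting of straight lines if both variables are subject to error. *Ann. Math. Statist.* 11.

Wu, J., Bonvini, M., Kennedy, E. H., Brand, J. E. and Xie, Y. (2026). On regression with estimated covariates and conditional effects given the propensity score. arXiv:2607.27685.

Yu, Z., Levine, M. and Cheng, G. (2019). Minimax optimal estimation in partially linear additive models under high dimension. *Bernoulli* 25.

Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. B* 76.

Zhu, Y. (2014). High-dimensional semiparametric selection models: estimation theory with an application to the retail gasoline market. arXiv:1411.0800.

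Zhu, Y. (2017). Nonasymptotic analysis of semiparametric regression models with high-dimensional parametric coefficients. *Ann. Statist.* 45, 2274–2298.
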